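# A short proof of Domokos's criterion for separating monomials, and the sharp support bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos characterized the separating sets of invariant monomials of a diagonalizable group by a lattice condition. We prove his theorem in two paragraphs, using no orbits and no algebraic geometry. When the lattice condition fails, one congruence gives two explicit points that the monomials fail to separate. We also give an elementary proof of his second theorem, on the number of variables needed, with the optimal constant. This settles both conjectures of his paper.

## 1. Introduction

Let $K$ be an algebraically closed field. Let a diagonalizable group $G$ act on $V=K^n$ by $(gv)_i=\chi_i(g)v_i$, where $\chi_1,\dots,\chi_n$ lie in the character group $X$ of $G$. We write $X$ additively and put
$$L=\Big\{a\in\mathbb Z^n:\sum_i a_i\chi_i=0\Big\},\qquad \mathcal B=L\cap\mathbb N_0^n .$$
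Since $G$ rescales each monomial, the invariant ring $\mathcal O(V)^G$ is spanned by the monomials $x^b$ with $b\in\mathcal B$. A set of invariants is *separating* if any two points on which it agrees give equal values to every invariant.

Let $\mathcal A$ be the set of *atoms* of $\mathcal B$, that is, the nonzero elements that are not sums of two nonzero elements. For $Q\subseteq\mathbb Z^n$ and $J\subseteq[n]=\{1,\dots,n\}$, let $Q_J$ be the set of elements of $Q$ with support contained in $J$, and let $\mathbb ZQ$ be the group generated by $Q$. We write $e_1,\dots,e_n$ for the standard basis of $\mathbb Z^n$, and $v^m=\prod_i v_i^{m_i}$, with $0^0=1$.

The main theorem of [D22] is the following.

**Theorem 1** (Domokos [D22, Theorem 1.3]). *Suppose $\operatorname{char}K=0$. For $M\subseteq\mathcal B$ the following are equivalent.*

1. *The set $\{x^m:m\in M\}$ is separating in $\mathcal O(V)^G$.*
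2. *$\mathcal A_J\subseteq\mathbb ZM_J$ for every $J\subseteq[n]$.*

### Previous proofs

The implication (2)⇒(1) is a short computation [D22, Lemma 3.2]. The substance is the converse, and I know of two approaches to it.

* **Through orbits.** For finite groups [D17, Proposition 2.4], and then in general [D22, §§2–3], Domokos constructs a second group with character group $\mathbb Z^n/\mathbb ZM$ and identifies it with the image of $G$ by comparing orbits. The general case uses the separation of closed orbits by invariants, a description of the closed orbits, and the correspondence between diagonalizable groups and reduced group algebras.

* **Through function fields.** The shorter proof in [D22, §10] restricts to a coordinate subspace and extracts a finite separating subset by noetherianity. It then quotes the theorem that a function constant on the fibres of a dominant morphism is purely inseparable over the function field of the target, and finally clears denominators. For tori, Dufresne and Jeffries [DJ, §6] had earlier proved a closely related result. They use the theorem that, in characteristic zero, a separating algebra has the same fraction field as the invariant ring.

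### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these steps. It needs only two facts: a finitely generated abelian group is a direct sum of cyclic groups, and $K$ has roots of unity of every order.

Evaluating monomials at translates of $(1,\dots,1)$ by characters of a quotient lattice is a classical idea, and it occurs inside Domokos's orbit proofs. The simplification is to choose a single character that detects a missing exponent $b$. The monomial $x^b$ then separates the two resulting points by inspection, so nothing needs to be known about orbits. Our argument for (2)⇒(1) is a shortened form of Domokos's.

We also treat the second main result of [D22]. Let $s=\dim G$, which is the torsion-free rank of $X$, and let $r$ be the least number of generators of $X$.

* Let $\tau(\mathcal B)$ be the least $t\ge0$ such that, for every $I\subseteq[n]$, the group $\mathbb Z\mathcal B_I$ is generated by the elements of $\mathcal B_I$ with at most $t$ nonzero coordinates.
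* The *Helly dimension* $\kappa(G)$ is the least $d\ge1$ such that every finite family of closed cosets in $G$ with empty intersection has a subfamily of at most $d$ members with empty intersection.

**Theorem 2.** *In every characteristic:*

*(a) $\tau(\mathcal B)\le 1+r+s$, and every $G$ has a representation for which equality holds.*

*(b) $\kappa(G)=1+r$.*

The best previous general bounds known to me are $\tau(\mathcal B)\le1+r+2s$ and $1+r\le\kappa(G)\le1+r+s$ [D22, Theorem 1.7 and Proposition 5.1]. The upper bounds in Theorem 2 are Conjectures 7.2 and 7.1 of [D22]. The bound in (a) was known for finite groups [D17] and for tori [DJ, Theorem 6.7]. Part (b) was known for finite groups [DS, Corollary 2.3] and for $K^\times$ [D22, Remark 5.2].

## 2. Proof of Theorem 1

Since the $x^b$ with $b\in\mathcal B$ span the invariants, condition (1) says:

> **(1′)** If $v,w\in K^n$ and $v^m=w^m$ for all $m\in M$, then $v^b=w^b$ for all $b\in\mathcal B$.

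Every $b\in\mathcal B$ is a sum of atoms, all supported in $\operatorname{supp}b$, and $M_J$ grows with $J$. So condition (2) says:

> **(2′)** Every $b\in\mathcal B$ lies in $\mathbb ZM_J$, where $J=\operatorname{supp}b$.

Fix $b\in\mathcal B$ and put $J=\operatorname{supp}b$.

**(2′)⇒(1′).** Write $b=\sum_{m\in F}c_m m$ with $F\subseteq M_J$ finite and $c_m\in\mathbb Z$. Let $v\in K^n$. If $v^m=0$ for some $m\in F$, then $v_j=0$ for some $j\in J$, so $v^b=0$. Otherwise $v^b=\prod_{m\in F}(v^m)^{c_m}$. Thus the values $v^m$, $m\in M$, determine $v^b$.

**(1′)⇒(2′).** Suppose $b\notin\mathbb ZM_J$. The group $\mathbb Z^n/\mathbb ZM_J$ is a direct sum of cyclic groups, and $b$ has a nonzero component in one of them. Project onto that summand and, if it is infinite, reduce modulo an integer $N\ge2$ not dividing the component. In either case we get a homomorphism
$$\lambda:\mathbb Z^n\to\mathbb Z/N\mathbb Z\qquad(N\ge2)$$
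that vanishes on $M_J$ but not at $b$. Take $\zeta\in K^\times$ of order $N$, and define $v,w\in K^n$ by
$$v_j=1,\quad w_j=\zeta^{\lambda(e_j)}\quad(j\in J),\qquad\qquad v_j=w_j=0\quad(j\notin J).$$
For $m\in M_J$ we have $w^m=\zeta^{\lambda(m)}=1=v^m$. For $m\in M\setminus M_J$ we have $w^m=0=v^m$. But $w^b=\zeta^{\lambda(b)}\ne1=v^b$, so (1′) fails. ∎

## 3. Remarks on the proof

These remarks are not needed for Theorem 1.

**3.1. The cyclic decomposition can also be avoided.** Let $\varphi:H\to K^\times$ be a homomorphism on a subgroup $H$ of $\mathbb Z^n$, and let $u\notin H$. If no positive multiple of $u$ lies in $H$, then $\varphi$ extends to $H+\mathbb Zu$ with any value at $u$. Otherwise let $d\ge2$ be the order of $u$ modulo $H$. Then $\varphi$ extends with $\varphi(u)$ equal to any of the $d$ distinct $d$-th roots of $\varphi(du)$.

In both cases there are at least two choices. So start with the trivial homomorphism on $\mathbb ZM_J$, adjoin $b$ with $\varphi(b)\ne1$, and then adjoin $e_1,\dots,e_n$ as needed. The resulting $\varphi$ can replace $\zeta^{\lambda(\cdot)}$ in Section 2.

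**3.2. Arbitrary monomial algebras and other fields.** The proof of (1′)⇔(2′) never uses $G$. It applies to arbitrary sets $M\subseteq\mathcal B\subseteq\mathbb N_0^n$, over any field that has roots of unity of every order. In particular it proves the generalization [D22, Theorem 10.1], in whose condition (ii) the set $D$ should be read as $D_J$.

This hypothesis on the field cannot be weakened. If a field has no root of unity of order $N$, then its $N$-th roots of unity form a cyclic group of some order $d<N$. The value of $x^N$ then determines that of $x^d$, although $d\notin N\mathbb Z$.

**3.3. Positive characteristic.** Let $K$ be algebraically closed of characteristic $p>0$. The same proof shows that (1′) holds if and only if each $b\in\mathcal B$ satisfies $p^\alpha b\in\mathbb ZM_{\operatorname{supp}b}$ for some $\alpha\ge0$. This is the criterion of [D22, Theorem 10.4], with the same reading.

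For sufficiency, apply the first argument to $p^\alpha b$ and use the injectivity of $z\mapsto z^{p^\alpha}$. For necessity, decompose $\mathbb Z^n/\mathbb ZM_J$ into cyclic groups of infinite or prime-power order. If no $p^\alpha b$ lies in $\mathbb ZM_J$, then $b$ has a nonzero component in a summand that is not a $p$-group. So $N$ can be chosen prime to $p$, and $\zeta$ exists.

## 4. Proof of Theorem 2

We first generate the relation lattice by vectors with at most $r+1$ nonzero coordinates. We then make these vectors nonnegative at the cost of $s$ more coordinates. The first step works one prime at a time, as Domokos and Szabó [DS, §2] do for finite groups. The second is the usual elimination argument for Carathéodory's theorem.

**Lemma 3.** *For every $I\subseteq[n]$, the group $L_I$ is generated by its elements with at most $r+1$ nonzero coordinates.*

*Proof.* Let $L'$ be the subgroup that these elements generate, and put $Y=\langle\chi_i:i\in I\rangle$. As a subgroup of $X$, the group $Y$ can be generated by $r$ elements.

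Fix a prime $q$. The $\mathbb F_q$-vector space $Y/qY$ has dimension at most $r$. It is therefore spanned by the images of the $\chi_i$, $i\in T$, for some $T\subseteq I$ with $|T|\le r$. The finitely generated abelian group $Q=Y/\langle\chi_i:i\in T\rangle$ satisfies $Q=qQ$, so it is finite of order $N$ prime to $q$.

For each $j\in I$ we thus have $N\chi_j\in\langle\chi_i:i\in T\rangle$. This gives a relation $u^{(j)}\in L_{T\cup\{j\}}\subseteq L'$ such that $Ne_j-u^{(j)}$ is supported in $T$. For any $a\in L_I$,
$$Na-\sum_{j\in I}a_ju^{(j)}\in L_T\subseteq L',$$
and hence $Na\in L'$.

So the annihilator of $L_I/L'$ is an ideal of $\mathbb Z$ that is not contained in $q\mathbb Z$ for any prime $q$. It is therefore $\mathbb Z$, and $L_I=L'$. ∎

**Lemma 4.** *Let $b\in\mathcal B$ and $S\subseteq\operatorname{supp}b$. There is $c\in\mathcal B$ with $S\subseteq\operatorname{supp}c\subseteq\operatorname{supp}b$ and $|\operatorname{supp}c|\le|S|+s$.*

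*Proof.* The vector $b$ satisfies the two inclusions. Among all $c\in\mathcal B$ that do, choose one with smallest support, and put $U=\operatorname{supp}c\setminus S$.

Suppose $|U|>s$. Since $X$ has torsion-free rank $s$, there is a nonzero $u\in L_U$. After a change of sign, $u$ has a positive coordinate. Among the indices $j$ with $u_j>0$, choose one minimizing $c_j/u_j$. Then $u_jc-c_ju$ lies in $L$, is nonnegative, is positive on $S$, and is supported in $\operatorname{supp}c\setminus\{j\}$. This contradicts the choice of $c$. ∎

### The upper bound in (a)

Fix $I\subseteq[n]$. We may replace $I$ by the union of the supports of the elements of $\mathcal B_I$, since this does not change $\mathcal B_I$. A suitable finite sum $b$ of these elements then has support exactly $I$.

Let $a\in L_I$ have at most $r+1$ nonzero coordinates. Take $c$ from Lemma 4 with $S=\operatorname{supp}a$. For a large integer $k$,
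$$a=(a+kc)-kc$$
is a difference of two elements of $\mathcal B_I$. Both are supported in $\operatorname{supp}c$, which has at most $1+r+s$ elements. By Lemma 3 such vectors $a$ generate $L_I$, which contains $\mathbb Z\mathcal B_I$. Hence $\tau(\mathcal B)\le1+r+s$. ∎

### Equality in (a)

The following example extends the torus representation of [D22, Example 9.4]. Write
$$X=\mathbb Z^s\oplus\mathbb Z/d_1\mathbb Z\oplus\dots\oplus\mathbb Z/d_{r-s}\mathbb Z,\qquad 1<d_1\mid d_2\mid\dots\mid d_{r-s}.$$
Choose a prime $q\ne\operatorname{char}K$ dividing every $d_i$. This is possible because in characteristic $p$ the group $K^\times$, and hence $X$, has no element of order $p$.

Let $f_1,\dots,f_s$ be a basis of $\mathbb Z^s$. Let $f_{s+1},\dots,f_r$ be elements of order $q$, one in each finite summand. Take the representation with the $1+r+s$ weights
$$f_1+\dots+f_r;\qquad f_1,\dots,f_r;\qquad -qf_1,\dots,-qf_s .$$
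A nonnegative integer vector $(a_0;a_1,\dots,a_r;a'_1,\dots,a'_s)$ lies in $\mathcal B$ exactly when
$$a_0+a_i=qa_i'\quad(1\le i\le s),\qquad q\mid a_0+a_i\quad(s<i\le r).$$
If $q\nmid a_0$, these conditions force every coordinate to be positive. So $q\mid a_0$ holds throughout the group generated by the elements of $\mathcal B$ that have a zero coordinate. This group does not contain
$$(1;\,q-1,\dots,q-1;\,1,\dots,1)\in\mathcal B.$$
Therefore $\tau(\mathcal B)=1+r+s$. ∎

### Part (b)

Here, and only here, we use two standard facts about algebraic groups [H, §§7.4 and 16.1]. The image of a homomorphism of algebraic groups is closed. Every closed subgroup of a diagonalizable group is the intersection of the kernels of finitely many characters.

Take a finite family of closed cosets in which any $r+1$ or fewer members meet. Each coset is defined by finitely many equations prescribing the value of a character. List all these equations as
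$$\chi_i(g)=t_i\qquad(1\le i\le n),$$
where $t_i\in K^\times$, and let $L$ be the relation lattice of these characters.

Any $r+1$ or fewer of the equations have a common solution. Hence $t^a=1$ for every $a\in L$ with at most $r+1$ nonzero coordinates. By Lemma 3, $t^a=1$ for every $a\in L$.

The image of $(\chi_1,\dots,\chi_n):G\to(K^\times)^n$ is a closed subgroup, and the characters of $(K^\times)^n$ that are trivial on it are exactly the $x^a$ with $a\in L$. So $t$ lies in this image, and all the cosets meet. This proves $\kappa(G)\le r+1$.

For the known lower bound we may assume $r\ge1$. With $q$ as above, $G$ contains a copy of $(\mathbb Z/q\mathbb Z)^r$. In it, consider the $r+1$ cosets
$$\{y_1=0\},\ \dots,\ \{y_r=0\},\ \{y_1+\dots+y_r=1\}.$$
Any $r$ of them meet, but their total intersection is empty. So $\kappa(G)=r+1$. ∎

**Corollary 5.** *In every characteristic, the invariant monomials involving at most $1+r+s$ variables form a separating set. For each $G$, no smaller number works for all representations.*

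*Proof.* By Theorem 2(a), the exponents of these monomials satisfy (2′), and the proof of (2′)⇒(1′) works over any field. In the example for equality in (a), take $\zeta\in K^\times$ of order $q$. The points $(1,1,\dots,1)$ and $(\zeta,1,\dots,1)$ are separated by an invariant monomial, but by none that omits a variable. ∎
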